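# The Hodge level of complete intersections in generalized Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Hodge numbers are non-zero for every smooth complete intersection in a rational homogeneous variety of Picard number one, and we compute the outermost one. This extends a theorem of Deligne for projective space. As an application we prove the conjecture of Fatighenti and Mongardi on Fano complete intersections of K3 type in Grassmannians, and show that the other generalized Grassmannians contribute exactly one more family. We also classify the complete intersections of level at most one and those of 3-Calabi–Yau type. The proof rests on a uniform vanishing theorem for twisted forms, obtained by treating the twist as a free parameter and interpolating between two inequalities of Kostant.

**Summary**

§1. Introduction. The Main Theorem. Selected results.
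§2. Consequences and specializations.
§3. A vanishing theorem for twisted forms.
§4. The critical pairs.
§5. Proof of the Main Theorem.

## 1. Introduction

We work over $\mathbb C$. Let $Z\subset\mathbb P^N$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$. Deligne [De73] proved that a primitive middle Hodge number $h^{p,q}$ of $Z$ is non-zero if and only if
$$\min(p,q)\ \ge\ \frac{N+1-\sum d_i}{\max d_i}.\tag{1.1}$$
Rapoport [Ra72] listed the complete intersections of Hodge level at most one. Przyjalkowski and Shramov [PS20] computed the level of smooth Fano weighted complete intersections, and showed that only the cubic fourfold is of K3 type.

For Grassmannians, Fatighenti and Mongardi conjectured that there are just four families of Fano complete intersections of K3 type [FM18, Conjecture 5.3; Fa22, Conjecture 4.2]. For other homogeneous varieties they raised the question without proposing an answer, and they asked for a classification of the Fano varieties with diagonal Hodge diamond [FM19, §§1–2].

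The earlier general results on the level concern hyperplane sections. Bernardara, Fatighenti and Manivel [BFM21] treated $\mathrm{Gr}(k,n)$ for $k>2$ and $n>3k$. Benedetti and Perrin [BP22] treated the (co)adjoint varieties. Belmans et al. [BG+25] determined the Grassmannians whose hyperplane sections are diagonal, and stated a criterion for general $G/P$. Iliev and Manivel [IM15] constructed linear and quadratic sections of 3-Calabi–Yau type. Here we treat all ambient varieties, codimensions and degrees.

A *generalized Grassmannian* is a variety $X=G/P$ with $G$ simple and $P$ a maximal parabolic subgroup. Let $N=\dim X$, let $\mathcal O(1)$ be the ample generator of $\mathrm{Pic}\,X$, and write $K_X=\mathcal O(-\iota)$. We denote the orthogonal and symplectic Grassmannians in $\mathbb C^n$ by $\mathrm{OG}(k,n)$ and $\mathrm{SG}(k,n)$, and put $\mathbb S_n=D_n/P_n$. Simple roots are numbered as in [Bo68].

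Throughout, $Z\subset X$ is a smooth zero locus of codimension $c$ of a section of $\mathcal E=\bigoplus_{i=1}^c\mathcal O(d_i)$, where $1\le c<N$ and $d_i\ge1$. Put
$$m=N-c,\qquad d=\max d_i,\qquad D=\sum d_i,\qquad r=\iota-D.$$
Thus $Z$ is Fano when $r>0$, and is a *linear section* when $d=1$.

The *vanishing cohomology* $H^m_{\rm van}(Z)$ is the orthogonal complement of $H^m(X)$ in $H^m(Z)$. All the remaining cohomology of $Z$ has Hodge type $(i,i)$. The *level* $\ell$ is the largest $q-p$ with $h^{p,q}_{\rm van}(Z)\neq0$, and the corresponding Hodge number $h$ is the *extremal number*. We say that $Z$ is *of $\ell$-Calabi–Yau type* if $h=1$, and *of K3 type* if moreover $\ell=2$.

We call the following varieties *special*, and attach an integer $\delta$ to each.

| $X$ | quadric, $N\ge3$ | $\mathrm{Gr}(2,2k)$, $\mathrm{SG}(2,2k)$, $k\ge3$ | $E_6/P_1$, $F_4/P_4$ | $\mathrm{Gr}(3,6)$, $\mathbb S_6$, $E_7/P_7$ | $\mathbb S_7$ |
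|---|---|---|---|---|---|
| $\delta$ | 2 | $k$ | 3 | 4 | 8 |

Put $d^*=\delta/(\delta-1)$ if $X$ is special and $d=1$. Put $d^*=d$ in all other cases.

**Theorem 1.1 [Main].** *For all $p,q\ge0$ with $p+q=m$ we have*
$$h^{p,q}_{\rm van}(Z)\ne0\quad\Longleftrightarrow\quad\min(p,q)\ge r/d^*.$$

The extremal number is given in Theorem 2.1. We single out two consequences, both proved in §2.

**Theorem 1.2 [=2.2].** *The smooth Fano complete intersections of K3 type in generalized Grassmannians are exactly:*

1. *the cubic fourfolds;*
2. *the fourfolds of multidegree $(1,2)$ in $\mathrm{Gr}(2,5)$;*
3. *the hyperplane sections of $\mathrm{Gr}(3,10)$;*
4. *the linear sections of codimension $4$ in $\mathrm{Gr}(2,8)$;*
5. *the linear sections of codimension $6$ in $E_6/P_1$.*

*In particular, the Fatighenti–Mongardi conjecture holds.*

The first four families form the conjectured list, and the fifth is attributed to Iliev in [FM19]. Our contribution is that there are no others.

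**Corollary 1.3 [=2.5].** *A smooth hyperplane section of $X$ has a diagonal Hodge diamond if and only if $N<2\iota$.*

This is the criterion stated in [BG+25]. Theorem 2.4 gives the answer for every multidegree.

## 2. Consequences and specializations

### 2.1. Reductions and the extremal number

For $X=\mathbb P^N$ the Main Theorem is (1.1). A quadric is a hypersurface in projective space. The varieties $\mathrm{SG}(2,2k)$ and $F_4/P_4$ are hyperplane sections of $\mathrm{Gr}(2,2k)$ and $E_6/P_1$ [LM03]. In these three cases the equations of $Z$ extend to the larger variety, on which line bundles have no $H^1$. Regarding $Z$ as a complete intersection there does not change $r$, $d^*$ or $H^m_{\rm van}(Z)$.

*From now on we exclude projective spaces, quadrics, $\mathrm{SG}(2,2k)$ and $F_4/P_4$, unless they are explicitly mentioned.* The remaining varieties are listed in §3.3. The special ones among them have $\delta\geq3$.

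For integers $t\ge1$ and $j\ge0$ put
$$e(t,j)=(-1)^{N+j}\chi\bigl(X,\Omega^j_X(-t)\bigr),\qquad s=\iota-t.$$
The letter $s$ always has this meaning. We call $(t,j)$ a *critical pair* if $0<t<\iota$, $j\le s$ and $e(t,j)\ne0$. The critical pairs are listed in Theorem 4.1.

**Theorem 2.1.** *Let $r>0$ and $p_0=\lceil r/d^*\rceil$. If $2p_0>m$, then $H^m_{\rm van}(Z)=0$. Otherwise $\ell=m-2p_0$, and the extremal number is as follows.*

(a) *Let $d\ge2$, and let $l$ be the number of $d_i$ equal to $d$. Then*
$$h=h^0(Z,K_Z\otimes\mathrm{Sym}^{p_0}\mathcal E)+\epsilon.$$
*Here $\epsilon=\binom{l+p_0-3}{l-1}$ if $X$ is $\mathrm{Gr}(2,6)$ or $E_6/P_1$, $d=2$, and $r\ge3$ is odd. Otherwise $\epsilon=0$. We have $h=1$ if and only if $d\mid r$ and $l=1$.*

(b) *Let $d=1$, let $X$ be special, and let $\bar r$ be the remainder of $r$ modulo $\delta$. Then*
$$h=\binom{c+\bar r-1}{\bar r}-\begin{cases}c&\text{if }\bar r=\delta-1\text{ and }c\ge2,\\0&\text{otherwise.}\end{cases}$$
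*We have $h=1$ if and only if $c=1$ or $\bar r=0$.*

(c) *Let $d=1$ and let $X$ be non-special. Then*
$$h=\binom{\iota-1}{c-1}+\sum_{t=1}^{\iota-1}e(t,\iota-t)\binom{t-1}{c-1}.$$
*We have $h=1$ if and only if $c=1$ and $X$ has no critical pair.*

This is proved in §5. In the rest of this section we assume $r>0$ unless stated otherwise, and write $\ell=m-2p_0$ even when this number is negative.

The special varieties satisfy $N=2\iota(1-1/\delta)$. Hence for linear sections
$$\ell=c-\frac{2(c+\bar r)}{\delta}\quad(X\text{ special}),\qquad \ell=c+N-2\iota\quad(X\text{ non-special}).\tag{2.1}$$
Here $c+\bar r$ is the least integer $\ge c$ congruent to $\iota$ modulo $\delta$.

By §3.3, the non-special varieties with $N-2\iota\le2$ are those of Table 2.1. *Adjoint* means one of $\mathrm{OG}(2,n)$, $G_2/P_2$, $F_4/P_1$, $E_6/P_2$, $E_7/P_1$, $E_8/P_8$.

| $N-2\iota$ | $X$ |
|---|---|
| $-6$ | $\mathbb S_5$ |
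| $-4$ | $\mathrm{Gr}(2,2k+1)$ |
| $-2$ | $\mathrm{Gr}(3,7)$, $\mathrm{SG}(3,6)$ |
| $-1$ | $\mathrm{Gr}(3,8)$, adjoint varieties |
| $0$ | $\mathrm{Gr}(3,9)$, $\mathrm{Gr}(4,8)$, $\mathrm{SG}(3,8)$, $\mathrm{SG}(4,8)$, $\mathbb S_8$ |
| $1$ | $\mathrm{Gr}(3,10)$ |
| $2$ | $\mathrm{Gr}(3,11)$, $\mathrm{Gr}(4,9)$, $\mathrm{OG}(3,9)$, $\mathrm{SG}(3,10)$ |

*Table 2.1*

The same data show that $N-\iota\ge1$, with equality only for $\mathrm{Gr}(2,5)$. The value $N-\iota=2$ occurs only for $\mathrm{Gr}(2,6)$, $\mathbb S_5$, $\mathrm{SG}(3,6)$ and $G_2/P_2$.

*Example 2.1.* For linear sections of $E_6/P_1$ of codimension $c=3,\dots,9$ we get
$$(\ell,h)=(1,1),\ (0,6),\ (1,5),\ (2,1),\ (1,21),\ (2,8),\ (3,1).$$
These are also the values for a smooth cubic in $\mathbb P^{c-1}$, as one expects since the projective dual of $E_6/P_1$ is a cubic.

### 2.2. Specialization to $h=1$

**Theorem 2.2 [=1.2].** *The Fano complete intersections of K3 type in all generalized Grassmannians form the five families of Theorem 1.2.*

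**Theorem 2.3.** *With the exclusions of §2.1, a Fano complete intersection is of 3-Calabi–Yau type if and only if it is one of the following:*

1. *a section by one quadric and $c-1$ hyperplanes of $\mathrm{Gr}(2,6)$ with $c=1,3$, of $\mathbb S_5$ with $c=1,3,5$, or of $\mathrm{SG}(3,6)$ with $c=1$;*
2. *a hyperplane section of $\mathrm{Gr}(3,11)$, $\mathrm{Gr}(4,9)$, $\mathrm{OG}(3,9)$ or $\mathrm{SG}(3,10)$;*
3. *a linear section of $E_6/P_1$, $\mathbb S_6$, $E_7/P_7$, $\mathrm{Gr}(2,10)$ or $\mathbb S_7$, of codimension $9,6,6,5,4$ respectively.*

Most of these examples go back to [IM15].

*Proof of Theorems 2.2 and 2.3.* In projective space the only Fano complete intersection of K3 type is the cubic fourfold [PS20, §1]. By §2.1 it remains to solve $h=1$ and $\ell\in\{2,3\}$ in Theorem 2.1.

In case (a) we have $d\mid r$ and
$$\ell=(N-\iota)+(D-c)+r(1-2/d).$$
This exceeds $3$ if $d\ge3$. If $d=2$, then $l=1$ gives $\ell=N-\iota+1$, and $r=\iota-1-c$ must be even and positive. This yields family 2 of Theorem 1.2 and item 1 of Theorem 2.3.

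In case (b), $c=1$ gives $\ell\le0$. So $\bar r=0$, and (2.1) becomes $(c-\ell)(\delta-2)=2\ell$. For $\ell=2$ the solutions are $(\delta,c)=(3,6),(4,4),(6,3)$. For $\ell=3$ they are $(3,9),(4,6),(5,5),(8,4)$. The conditions $c<\iota$ and $c\equiv\iota\pmod\delta$ leave families 4 and 5, and item 3.

In case (c) we have $c=1$, so $X$ lies in one of the last two rows of Table 2.1. None of these varieties has a critical pair, by Theorem 4.1. This yields family 3 and item 2. ∎

### 2.3. Specialization to level at most one

**Theorem 2.4.** *Let $m\ge3$, with $r$ arbitrary. The linear sections with diagonal Hodge diamond, and those of level one, are given by the following codimensions $c$.*

| $X$ | diagonal | level one |
|---|---|---|
| $\mathrm{Gr}(2,2k+1)$ | 1, 2, 3, 4 | 5 |
| $\mathrm{Gr}(2,6)$ | 1, 2, 4 | 3, 5 |
| $\mathrm{Gr}(2,8)$ | 1, 2 | 3, 5 |
| $\mathrm{Gr}(2,2k)$ with $k\ge5$, $\mathrm{Gr}(3,7)$, $\mathrm{SG}(3,6)$ | 1, 2 | 3 |
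| $\mathbb S_5$ | 1, …, 6 | 7 |
| $E_6/P_1$ | 1, 2, 4 | 3, 5, 7 |
| $\mathrm{Gr}(3,6)$, $\mathbb S_6$, $E_7/P_7$ | 1, 3 | 2, 4 |
| $\mathrm{Gr}(3,8)$, $\mathbb S_7$, adjoint varieties | 1 | 2 |
| $\mathrm{Gr}(3,9)$, $\mathrm{Gr}(4,8)$, $\mathrm{SG}(3,8)$, $\mathrm{SG}(4,8)$, $\mathbb S_8$ | none | 1 |

*If $d\ge2$, then $Z$ is never diagonal, and it has level one exactly for the multidegrees $(2)$ and $(1,1,2)$ in $\mathrm{Gr}(2,5)$.*

*Proof.* If $r\le0$, then $H^0(K_Z)\neq0$ and the level is $m\ge3$. Let $r>0$. The table lists the solutions of $\ell\le0$ and of $\ell=1$ in (2.1). For non-special $X$ they are read from Table 2.1. For special $X$ the values of $\ell$ are:

- $c-2$ for $c\le k$ and $c-4$ for $c>k$, if $X=\mathrm{Gr}(2,2k)$;
- $-1,0,1$ for $c=1,2,3$, if $X=E_6/P_1$;
- $0,1,0,1$ for $c=1,\dots,4$, if $X=\mathrm{Gr}(3,6),\mathbb S_6,E_7/P_7$;
- $0,1,2,3,2,3,4,5$ for $c=1,\dots,8$, if $X=\mathbb S_7$.

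The other values follow because adding $\delta$ to $c$ adds $\delta-2$ to $\ell$.

If $d\ge2$, then $\ell\ge m-r-1=(N-\iota)+(D-c)-1\ge1$. Equality holds exactly when $X=\mathrm{Gr}(2,5)$, $D=c+1$ and $r=4-c$ is odd. ∎

**Corollary 2.5 [=1.3].** *A smooth hyperplane section of any generalized Grassmannian is diagonal if and only if $N<2\iota$.*

*Proof.* Take $c=1$ in (2.1). The varieties excluded in §2.1 all have $N<2\iota$. Their hyperplane sections are projective spaces, quadrics, or sections with $c=2$ of $\mathrm{Gr}(2,2k)$ or $E_6/P_1$, and these are diagonal. ∎

## 3. A vanishing theorem for twisted forms

### 3.1. Notation and classical facts

Let $\Phi^+$ be the set of positive roots, $\rho$ their half-sum, $W$ the Weyl group and $h^\vee$ the dual Coxeter number. Long roots have squared length $2$. Let $\omega$ be the fundamental weight corresponding to $\mathcal O(1)$.

The weights of the tangent bundle form the set $\Phi_P=\{\beta\in\Phi^+:(\beta,\omega)>0\}$, and their sum is $\iota\omega$. The longest element $w_L$ of the Weyl group of the Levi factor fixes $\omega$, permutes $\Phi_P$, and satisfies
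$$\rho+w_L\rho=\iota\omega.\tag{3.1}$$

For $S\subset\Phi^+$ let $\sigma_S$ be the sum of its elements. Put $\Delta(\nu)=\prod_{\beta>0}(\nu,\beta)/(\rho,\beta)$, and call $\nu$ *regular* if $\Delta(\nu)\ne0$. We use four facts.

**(F1)** (Borel–Weil–Bott.) A homogeneous bundle with weights $\xi$ has Euler characteristic $\sum_\xi\Delta(\rho+\xi)$. The sum may be restricted to the highest weights of its Levi constituents. If no $\rho+\xi$ is regular, the bundle has no cohomology.

**(F2)** A regular integral weight has the form $\nu=w(\lambda+\rho)$ with $\lambda$ dominant. Then $|\nu|^2-|\rho|^2=(\lambda,\lambda+2\rho)\ge0$.

**(F3)** [Ko61] For $S\subset\Phi^+$ we have $|\rho-\sigma_S|\le|\rho|$. Equality holds exactly when $S$ is an *inversion set* $\Phi^+\cap w(-\Phi^+)$, and then $\rho-\sigma_S=w\rho$.

**(F4)** [Ko65] Every highest weight $\lambda$ of $\bigwedge^j\mathfrak g$ satisfies $(\lambda,\lambda+2\rho)\le2h^\vee j$.

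### 3.2. The vanishing theorem

Put $\gamma=\iota|\omega|^2/(2h^\vee)$.

**Theorem 3.1.** *If $0<t<\iota$ and $j<\gamma(\iota-t)$, then $H^q(X,\Omega^j_X(-t))=0$ for all $q$.*

*Proof.* The weights of $\Omega^j_X(-t)$ are $-\sigma_S-t\omega$, where $S\subset\Phi_P$ and $|S|=j$. Fix $S$, and for real $x$ put
$$f(x)=|\rho-\sigma_S-x\omega|^2-|\rho|^2=f(0)+x\bigl(2(\sigma_S,\omega)-(\iota-x)|\omega|^2\bigr).\tag{3.2}$$
By (F3), $f(0)\le0$.

The weight $\sigma_S$ occurs in a simple constituent of $\bigwedge^j\mathfrak g$, say of highest weight $\lambda$. Hence $|\sigma_S|\le|\lambda|$ and $(w_L\rho,\sigma_S)\le(\rho,\lambda)$. By (3.1) and (F4),
$$f(\iota)=|w_L\rho+\sigma_S|^2-|\rho|^2\le(\lambda,\lambda+2\rho)\le2h^\vee j.$$
Since $f$ is quadratic with leading coefficient $|\omega|^2$, interpolation at $0$ and $\iota$ gives
$$f(t)=\frac s\iota f(0)+\frac t\iota f(\iota)-st|\omega|^2\ \le\ \frac{2h^\vee t}{\iota}\,(j-\gamma s).\tag{3.3}$$
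If $j<\gamma s$, then $f(t)<0$, so $\rho-\sigma_S-t\omega$ is not regular by (F2). Now apply (F1). ∎

### 3.3. The values of $\gamma$

We use the isomorphisms $C_n/P_1\cong\mathbb P^{2n-1}$, $B_n/P_n\cong\mathbb S_{n+1}$, $G_2/P_1\cong Q^5$, and the diagram automorphisms. The varieties left after §2.1 are then the following; the data come from the tables in [Bo68].

| $X$ | range | $N$ | $\iota$ | $\gamma$ |
|---|---|---|---|---|
| $\mathrm{Gr}(k,n)$ | $2\le k\le n/2$, $n\ge5$ | $k(n-k)$ | $n$ | $\frac{k(n-k)}{2n}$ |
| $\mathrm{OG}(k,n)$ | $k\ge2$, $n\ge2k+3$ | $k(n-k)-\binom{k+1}2$ | $n-k-1$ | $\frac{k(n-k-1)}{2n-4}$ |
| $\mathrm{SG}(k,n)$ | $3\le k\le n/2$, $n$ even | $k(n-k)-\binom k2$ | $n-k+1$ | $\frac{k(n-k+1)}{2n+4}$ |
| $\mathbb S_n$ | $n\ge5$ | $\binom n2$ | $2n-2$ | $\frac n8$ |

| $G$ | nodes | $N$ | $\iota$ | $2h^\vee\gamma$ | $2h^\vee$ |
|---|---|---|---|---|---|
| $E_6$ | 1–4 | 16, 21, 25, 29 | 12, 11, 9, 7 | 16, 22, 30, 42 | 24 |
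| $E_7$ | 1–7 | 33, 42, 47, 53, 50, 42, 27 | 17, 14, 11, 8, 10, 13, 18 | 34, 49, 66, 96, 75, 52, 27 | 36 |
| $E_8$ | 1–8 | 78, 92, 98, 106, 104, 97, 83, 57 | 23, 17, 13, 9, 11, 14, 19, 29 | 92, 136, 182, 270, 220, 168, 114, 58 | 60 |
| $F_4$ | 1–3 | 15, 20, 20 | 8, 5, 7 | 16, 30, 21 | 18 |
| $G_2$ | 2 | 5 | 3 | 6 | 8 |

For Gr, OG and SG, the condition $\gamma\le1$ reads respectively
$$(k-2)(n-k-2)\le4,\qquad(k-2)(n-k-3)\le2,\qquad(k-2)(n-k-1)\le6.$$
Theorem 3.1 therefore gives the following.

**Corollary 3.2.** *Every critical pair satisfies $\gamma s\le j\le s$. Critical pairs can exist only for:*

- *the adjoint varieties;*
- *$\mathrm{SG}(3,8)$ and $\mathrm{SG}(3,10)$;*
- *the cominuscule varieties $\mathrm{Gr}(2,n)$, $\mathrm{Gr}(3,n)$ with $n\le9$, $\mathrm{Gr}(4,8)$, $\mathbb S_n$ with $n\le8$, $\mathrm{SG}(3,6)$, $\mathrm{SG}(4,8)$, $E_6/P_1$ and $E_7/P_7$.*

## 4. The critical pairs

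Write $b_i$ for the Betti numbers of $X$.

**Theorem 4.1.** *The following is the complete list of critical pairs.*

| $X$ | $(t,j)$ | $e(t,j)$ |
|---|---|---|
| special | $(\iota-i\delta,\ i(\delta-1))$, $0<i<\iota/\delta$ | 1 |
| adjoint | $(\iota-j,j)$, $0<j<\iota$, $b_{2j}\ne b_{2j-2}$ | $b_{2j}-b_{2j-2}>0$ |
| $\mathrm{Gr}(2,2k+1)$ | $(k,k+1)$, $(k+1,k)$ | $2k+1$, $-(2k+1)$ |
| $\mathbb S_5$ | $(2,6),(3,5),(5,3),(6,2)$ | $e(6,2)=-10$ |
| $\mathrm{Gr}(3,9)$ | $(3,6)$ | 1 |
| $\mathrm{Gr}(4,8)$ | $(2,6),(4,4)$ | 1 |
| $\mathbb S_8$ | $(2,12),(4,10),(8,6)$ | 1 |
| $\mathrm{SG}(4,8)$ | $(1,4),(2,3)$ | 1 |
| $\mathrm{SG}(3,8)$ | $(2,4)$ | 1 |

*In particular, if $X$ is non-special, every critical pair has $j=s\ge2$.*

The other three values for $\mathbb S_5$ will not be needed. The proof goes through the list of Corollary 3.2.

### 4.1. Adjoint varieties

Here $\omega=\theta$ is the highest root, $(\rho,\theta)=\iota$, and $(\beta,\theta)=1$ for all other $\beta\in\Phi_P$. Thus $N=2\iota-1$. For $t\ge1$ put
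$$g(t,j)=\sum_{S\subset\Phi_P\setminus\{\theta\},\ |S|=j}\Delta(\rho-\sigma_S-t\theta).$$
For these sets $S$, formula (3.2) reads $f(t)=f(0)+2t(j+t-\iota)$. So $g(t,j)=0$ if $j+t<\iota$.

Let $j+t=\iota$. By (F2) and (F3), only inversion sets contribute. For such a set, $\rho-\sigma_S=w\rho$ and $(w\rho,\theta)=t$. Hence $w\rho-t\theta$ is the reflection of $w\rho$ in $\theta$, and its contribution is $(-1)^{j+1}$.

There are $b_{2j}$ inversion sets of size $j$ in $\Phi_P$, one for each Schubert cell of dimension $j$. None of them contains $\theta$: that would require $(w\rho,\theta)<0$, while giving $(w\rho,\theta)=\iota-j-1\ge0$. Therefore $g(t,j)=(-1)^{j+1}b_{2j}$.

Now $e(t,j)=(-1)^{j+1}\bigl(g(t,j)+g(t+1,j-1)\bigr)$. This is $0$ for $j<s$ and $b_{2j}-b_{2j-2}$ for $j=s$. The difference is non-negative by the hard Lefschetz theorem, and vanishes for $j=1$.

### 4.2. Cominuscule varieties

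Here $(\beta,\omega)=1$ for all $\beta\in\Phi_P$, and $|\omega|^2=2\gamma$, $N=2\gamma\iota$. Let $W^P$ be the set of $w$ for which $w\rho$ is dominant for the Levi factor. By [Ko61], the highest weights of $\Omega^j_X$ are the $w\rho-\rho$ with $w\in W^P$ of length $j$, each occurring once.

Put $\mu=w^{-1}\omega$, and call $j=(\rho,\omega-\mu)$ the *depth* of $\mu$. Then
$$e(t,j)=(-1)^N\sum_{\mu\in W\omega\text{ of depth }j}\Delta(\rho-t\mu),\qquad|\rho-t\mu|^2-|\rho|^2=2t(j-\gamma s).\tag{4.1}$$
Call $\mu$ *admissible* for $t$ if $\rho-t\mu$ is regular. This way of computing twisted forms, with the combinatorial rules below, goes back to Snow [Sn86; Sn88]. We derive the cases that we need.

**Lemma 4.2.** *If $j=\gamma s$, then $e(t,j)$ is the number of admissible weights of depth $j$.*

*Proof.* Let $\mu$ be admissible. By (4.1) and (F2), $w\rho-t\omega=w'\rho$ for some $w'$, and $w'\in W^P$. The length of $w'$ is $(\rho-w'\rho,\omega)=j+2\gamma t=N-j$. Hence $\Delta(\rho-t\mu)=\Delta(w^{-1}w'\rho)=(-1)^N$. ∎

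### 4.3. Classical cominuscule varieties

We label each coordinate position by the corresponding entry of $\rho$. The condition that $\rho-t\mu$ be regular then takes the following form.

- **$\mathrm{Gr}(k,n)$.** The weight $\mu$ is the indicator vector of a $k$-subset $A\subset\{0,\dots,n-1\}$, and $j=kn-\binom{k+1}2-\sum_{x\in A}x$. It is admissible if and only if $x\in A$ and $x\ge t$ imply $x-t\in A$. Equivalently, $A$ is the beta-set of a $t$-core.
- **$\mathbb S_n$.** Let $A\subset\{1,\dots,n-1\}$ be the set of non-zero positions where $\mu$ is $+\frac12$. Then $j=N-\sum_{x\in A}x$. The conditions are: $t\notin A$; if $x\in A$ and $x>t$, then $x-t\in A$; no two distinct elements of $A$ have sum $t$.
- **$\mathrm{SG}(n,2n)$.** Let $A\subset\{1,\dots,n\}$ be the set of positions where $\mu$ is $+1$. Then $j=N-\sum_{x\in A}x$. The conditions are: $t\notin A$; if $x\in A$ and $x>2t$, then $x-2t\in A$; no two distinct elements of $A$ have sum $2t$.

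Consider first $\mathrm{Gr}(2,n)$, with $A=\{y<x\}$ and $j=2n-3-x-y$. An admissible set has $y<t$, and either $x<t$ or $x=y+t$. In the first case $j\ge2s>s$. In the second case $y=\min(s,t)-1-i$ with $i\ge0$, and
$$j=s+|s-t|-1+2i.$$
Thus $j\le s$ forces $i=0$ and $|s-t|\le1$.

For $n=2k$ we get the pair $(k,k-1)$, and $e=1$ by Lemma 4.2. For $n=2k+1$ we get $(k,k+1)$ and $(k+1,k)$, with $y=k-1$. The sets of entries of $\rho-t\mu$ are $\{-1,0,\dots,2k-2,2k\}$ and $\{-2,0,1,\dots,2k-1\}$ respectively. Sorting them takes $t-1+y$ transpositions. Hence $e=(-1)^{t+k}(2k+1)$.

For the other classical varieties, the next table gives the least depth of an admissible set for $t=1,\dots,\iota-1$. It is found by maximizing $\sum_{x\in A}x$ under the rules above. Entries not exceeding $s$ are in bold. For each bold entry there is exactly one admissible set with $j\le s$, shown in the last column.

| $X$ | least depth | sets |
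|---|---|---|
| $\mathrm{Gr}(3,6)$ | 9, **3**, 4, 3, 3 | {1,3,5} |
| $\mathrm{Gr}(3,7)$ | 12, 6, 6, 4, 4, 3 | |
| $\mathrm{Gr}(3,8)$ | 15, 9, 6, 6, 5, 5, 3 | |
| $\mathrm{Gr}(3,9)$ | 18, 12, **6**, 9, 6, 6, 6, 3 | {2,5,8} |
| $\mathrm{Gr}(4,8)$ | 16, **6**, 8, **4**, 6, 5, 4 | {1,3,5,7}, {2,3,6,7} |
| $\mathbb S_5$ | 10, **6**, **5**, 5, **3**, **2**, 3 | {1,3}, {1,4}, {3,4}, {1,3,4} |
| $\mathbb S_6$ | 15, **6**, 8, 7, 8, **3**, 5, 3, 4 | {1,3,5}, {3,4,5} |
| $\mathbb S_7$ | 21, 12, 14, **7**, 11, 9, 6, 5, 7, 4, 5 | {1,2,5,6} |
| $\mathbb S_8$ | 28, **12**, 16, **10**, 12, 13, 13, **6**, 9, 7, 9, 5, 6 | {1,3,5,7}, {2,3,6,7}, {4,5,6,7} |
| $\mathrm{SG}(3,6)$ | 4, 3, 3 | |
| $\mathrm{SG}(4,8)$ | **4**, **3**, 5, 4 | {2,4}, {3,4} |

Except for $\mathbb S_5$, every bold entry has $j=\gamma s$, so $e=1$ by Lemma 4.2. For $\mathbb S_5$ we have $e(6,2)=\Delta(1,0,5,-2,3)=-10$.

### 4.4. The varieties $E_6/P_1$ and $E_7/P_7$

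By (F2) and (4.1), a critical pair satisfies $2t(j-\gamma s)=(\lambda,\lambda+2\rho)$ for some dominant $\lambda$.

For $E_6$ the left side is $\frac23t(3j-2s)\le\frac23ts\le24$. The values of the right side in this range are $0$, $52/3$ and $24$.

- The value $0$ gives $(9,2)$, $(6,4)$, $(3,6)$.
- The value $52/3$ needs $t\mid26$ and $ts\ge26$, which is impossible.
- The value $24$ gives $(6,6)$.

For $E_7$ the left side is $\frac12t(4j-3s)\le\frac12ts\le81/2$. The possible values are $0$, $57/2$ and $36$.

- The value $0$ gives $(14,3)$, $(10,6)$, $(6,9)$, $(2,12)$.
- The value $57/2$ needs $t\mid57$ and $ts\ge57$, which is impossible.
- The value $36$ gives $(12,6)$ and $(6,12)$.

A weight $\mu$ is admissible if and only if no positive root $\beta$ of height $t$ has $(\mu,\beta)=1$. The next table lists all weights of the relevant depths. Each non-admissible weight is followed by such a root, written by its coefficients on the simple roots.

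| | $(t,j)$ | admissible | not admissible |
|---|---|---|---|
| $E_6$ | $(9,2)$ | $\omega_4-\omega_3$ | |
| | $(6,4)$ | $\omega_5-\omega_2$ | $\omega_2-\omega_5+\omega_6$ (111111) |
| | $(3,6)$ | $\omega_3-\omega_4+\omega_6$ | $\omega_4-\omega_2-\omega_6$ (101100) |
| | $(6,6)$ | | $\omega_3-\omega_4+\omega_6$ (111111); $\omega_4-\omega_2-\omega_6$ (111210) |
| $E_7$ | $(14,3)$ | $\omega_4-\omega_5$ | |
| | $(10,6)$ | $\omega_2-\omega_1$ | $\omega_1-\omega_2-\omega_3+\omega_4$ (1112221) |
| | $(6,9)$ | $\omega_5-\omega_3$ | $\omega_1-\omega_6+\omega_7$ (1112100); $\omega_3-\omega_1-\omega_5+\omega_6$ (0112110) |
| | $(2,12)$ | $\omega_2-\omega_4+\omega_5-\omega_6+\omega_7$ | $\omega_4-\omega_3-\omega_7$ (0001100); $\omega_6-\omega_2$ (0000110) |
| | $(12,6)$ | | $\omega_2-\omega_1$ (1223211); $\omega_1-\omega_2-\omega_3+\omega_4$ (1123221) |
| | $(6,12)$ | | $\omega_2-\omega_4+\omega_5-\omega_6+\omega_7$ (0111111); $\omega_4-\omega_3-\omega_7$ (1112100); $\omega_6-\omega_2$ (1011111) |

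Lemma 4.2 now gives the pairs and values stated in Theorem 4.1.

### 4.5. The varieties $\mathrm{SG}(3,10)$ and $\mathrm{SG}(3,8)$

We have $(\iota,\gamma)=(8,1)$ and $(6,\frac9{10})$ respectively. In both cases $\gamma s\le j\le s$ forces $j=s$.

In this subsection we use the Euclidean form in the coordinates $\varepsilon_i$, which is twice the form of §3. Suppose that $S$ contains $j_1$ roots $\varepsilon_i\pm\varepsilon_l$ with $i\le3<l$, and $j_2$ roots $\varepsilon_i+\varepsilon_{i'}$ with $i,i'\le3$. For $j_1+j_2=s$, formula (3.2) becomes
$$f(t)=f(0)+t(j_2-j_1).\tag{4.2}$$

*The case $\mathrm{SG}(3,10)$.* Suppose $\rho-\sigma_S-t\omega$ is regular. Then equality holds in (3.3), so $f(0)=f(t)=0$. Thus $S$ is an inversion set and $1\le j_1=j_2\le3$.

If an inversion set contains the sum of two positive roots, it contains one of them. Consider the decompositions, for $l=4,5$,
$$2\varepsilon_i=(\varepsilon_i+\varepsilon_l)+(\varepsilon_i-\varepsilon_l),\qquad\varepsilon_i+\varepsilon_{i'}=(\varepsilon_i\pm\varepsilon_l)+(\varepsilon_{i'}\mp\varepsilon_l)\quad(i\neq i').$$
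A root $2\varepsilon_i\in S$ forces $j_1\ge2$. Two such roots, or one root $\varepsilon_i+\varepsilon_{i'}$ with $i\ne i'$, force $j_1\ge4$. This contradicts $1\le j_1=j_2\le3$. So there is no critical pair.

*The case $\mathrm{SG}(3,8)$.* Let $U$ and $V$ be the standard modules of the Levi factor $GL_3\times SL_2$. By Serre duality and (F1),
$$e(t,s)=(-1)^s\chi\bigl(\textstyle\bigwedge^sT_X(-s)\bigr)=(-1)^s\sum\Delta(\nu),\qquad\nu=(4-s,3-s,2-s,1)+\xi.$$
Here $\xi$ runs over the highest weights of the modules $\bigwedge^{j_1}(U\otimes V)\otimes\bigwedge^{j_2}\mathrm{Sym}^2U$ with $j_1+j_2=s$. By (3.1), each $\nu$ has the form $-w_L(\rho-\sigma_S-t\omega)$ with the same $j_1,j_2$. So (4.2) gives $|\nu|^2-|\rho|^2\le t(j_2-j_1)$.

For $j_1=0$ and $s=1,\dots,5$, the vectors $\nu$ are
$$(5,2,1,1);\quad(5,2,0,1);\quad(5,1,0,1),\ (4,3,-1,1);\quad(4,2,-1,1);\quad(3,2,-1,1).$$
None is regular.

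Let $j_1\ge1$ and let $\nu$ be regular. Then $0\le t(j_2-j_1)\le(6-s)(s-2)\le4$. The least positive value in (F2) is $9$, so $\nu$ is a signed permutation of $(4,3,2,1)$. Its coordinate sum is then even, which forces $s$ to be even. Hence $(j_1,j_2)$ is $(1,1)$, $(1,3)$ or $(2,2)$. Moreover
$$\nu_1>\nu_2>\nu_3\ge2-s,\qquad\nu_1+\nu_2+\nu_3=9-2j_1-j_2.$$

- For $(1,1)$ we have $\nu_4=2$. The sum $6$ forces $\nu_3=-1$, contradicting $\nu_3\ge0$.
- For $(1,3)$ we have $\nu_4=2$, and the sum $4$ is not of the form $\pm4\pm3\pm1$.
- For $(2,2)$ we have $\nu_4\in\{1,3\}$, and the sum is $3$. The candidates are $(4,2,-3,1)$, excluded by $\nu_3\ge-2$, and $(4,1,-2,3)$.

The last vector has $\xi=(4,2,0,2)$. By Pieri's rule it occurs once, in $\bigwedge^2U\otimes\mathrm{Sym}^2V\otimes\bigwedge^2\mathrm{Sym}^2U$. Since $\Delta(4,1,-2,3)=1$, the only critical pair is $(2,4)$, with $e=1$.

This completes the proof of Theorem 4.1. ∎

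## 5. Proof of the Main Theorem

### 5.1. A formula for the Hodge numbers

Define integers $C(t,i)$ by
$$\prod_{a=1}^c\frac{x^{d_a}-1}{1-ux^{d_a}}=\sum_{t,i\ge0}C(t,i)\,x^tu^i.$$
The next lemma is the usual computation of the $\chi_y$-genus. For hyperplane sections of Grassmannians it appears in [BFM21].

**Lemma 5.1.** *For $0\le2p\le m$ we have*
$$h^{p,m-p}_{\rm van}(Z)=\sum_{t\ge1}\sum_{j=0}^pe(t,j)\,C(t,p-j).\tag{5.1}$$

*Proof.* Let $x$ be the class of $\mathcal O(-1)$ in $K$-theory. The conormal sequence and the Koszul complex give
$$\sum_p(-u)^p\chi(\Omega_Z^p)=\chi\Bigl(X,\ \sum_j(-u)^j[\Omega_X^j]\prod_a\frac{1-x^{d_a}}{1-ux^{d_a}}\Bigr).$$
By the Lefschetz theorem and Poincaré duality, the coefficient of $u^p$ on the left is $b_{2p}+(-1)^mh^{p,m-p}_{\rm van}(Z)$. On the right, the terms in $x^0$ contribute $b_{2p}$. The other terms contribute $(-1)^{N+c}$ times the sum in (5.1). ∎

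In §§5.2–5.4 we prove Theorem 2.1. We assume $r>0$, $p\le p_0$ and $2p\le m$. By Hodge symmetry, it suffices to show that (5.1) vanishes for $p<p_0$, and that for $p=p_0$ it is positive and has the stated value.

Since $C(t,i)=0$ for $t>D+id$, every non-zero term of (5.1) satisfies
$$jd-s\le pd-r.\tag{5.2}$$

### 5.2. The case $d\ge2$

Here $pd-r<d$, so (5.2) gives $(j-1)d<s$.

A non-zero term with $j\ge1$ therefore comes from a critical pair with $2(j-1)<s$. By Theorem 4.1 this is impossible for non-special $X$. For special $X$ it means $i(\delta-2)<2$. So $\delta=3$, $(s,j)=(3,2)$ and $d=2$. Then (5.2) forces $p=p_0\ge2$ and $r=2p_0-1$. The term equals $C(D+2(p_0-2),\,p_0-2)$. This counts the monomials of degree $p_0-2$ in $l$ variables, so it is $\epsilon$.

The terms with $j=0$ vanish unless $s\le0$, since $e(t,0)=0$ for $0<t<\iota$. By (5.2) they all vanish for $p<p_0$. For $p=p_0\geq 1$ we have $C(0,p_0)=0$, and their sum is
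$$(-1)^m\chi(Z,\mathrm{Sym}^{p_0}\mathcal E^*)=h^0(Z,K_Z\otimes\mathrm{Sym}^{p_0}\mathcal E),$$
by Serre duality and Kodaira vanishing.

The summands of largest degree in $K_Z\otimes\mathrm{Sym}^{p_0}\mathcal E$ are $\binom{l+p_0-1}{l-1}$ copies of $\mathcal O_Z(p_0d-r)$. So this number is positive, and it equals $1$ exactly when $l=1$ and $d\mid r$. In that case $\epsilon=0$. This proves (a).

### 5.3. Linear sections of special varieties

Let $d=1$. Then $p\le r$, and (5.2) gives $j\le s$. Hence only the critical pairs and the pair $(\iota,0)$, for which $e=1$, contribute to (5.1). We use the values
$$C(t,t-c)=\binom{t-1}{c-1}\quad(t\ge c),\qquad C(c-1,0)=-c.$$

Let $X$ be special and write $r=a\delta+\bar r$, so that $p_0=r-a=a(\delta-1)+\bar r$. The relevant pairs are $(\iota-i\delta,\,i(\delta-1))$ with $0\le i<\iota/\delta$, each with $e=1$. By (5.2), the $i$-th pair contributes only if
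$$p\ge\max\bigl(r-i,\ i(\delta-1)\bigr).$$
This forces $p=p_0$, and either $i=a$, or $i=a+1$ with $\bar r=\delta-1$.

The pair $i=a$ has $t=c+\bar r$ and contributes $\binom{c+\bar r-1}{\bar r}$. When $\bar r=\delta-1$, the pair $i=a+1$ has $t=c-1$. It exists only if $c\ge2$, and then contributes $-c$. This is the formula in (b).

When the second term is present, $c\equiv\iota+1\pmod\delta$. No special variety has $\iota\equiv1\pmod\delta$, so $c\ge3$. Since $\bar r\ge2$, we get $h\ge\binom{c+1}2-c\ge3$. Otherwise $h$ is a positive binomial coefficient, equal to $1$ exactly when $c=1$ or $\bar r=0$. This proves (b).

### 5.4. Linear sections of non-special varieties

Now $p_0=r$, and all contributing pairs have $j=s$. So (5.2) forces $p=r$. Then $p-j=t-c$, which gives the formula in (c).

If all critical values $e(t,j)$ are positive, then $h\ge\binom{\iota-1}{c-1}\geq 1$. As $c<\iota$, we have $h=1$ exactly when $c=1$ and there is no critical pair. It remains to show that $h\ge2$ for $\mathbb S_5$ and $\mathrm{Gr}(2,2k+1)$.

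For $\mathbb S_5$, the condition $0<2r\le m$ means $c=6$ or $c=7$. Then $h=21-10=11$ or $h=7$.

For $\mathrm{Gr}(2,2k+1)$ it means $4\le c\le2k$, and
$$h=\binom{2k}{c-1}-(2k+1)\binom{k-1}{c-2}.$$
If $c\ge k+2$, the second term is zero and $h\ge2k$. Otherwise $k\ge3$, and
$$\binom{2k}{c-1}>2^{c-1}\binom k{c-1}\ge\frac{8k}3\binom{k-1}{c-2}\ge(2k+2)\binom{k-1}{c-2}.$$
So $h\ge2$ again. This completes the proof of Theorem 2.1. ∎

### 5.5. End of the proof of the Main Theorem

If $r\le0$, put $p_0=0$; then $h^{0,m}_{\rm van}(Z)=h^0(\mathcal O_Z(-r))>0$. Together with Theorem 2.1, this shows that $h^{p,m-p}_{\rm van}(Z)$ vanishes outside the range $p_0\le p\le m-p_0$. It also shows that, when this range is non-empty, the Hodge numbers at its two ends are non-zero. It remains to exclude gaps, which follows from a standard monodromy argument.

By (5.1) the Hodge numbers depend only on $X$ and the multidegree. So we may take $Z$ to be a smooth member of a Lefschetz pencil in $|\mathcal O_Y(d_c)|$, where $Y\subset X$ is a smooth complete intersection of multidegree $(d_1,\dots,d_{c-1})$. Since $H^m(Y)=H^m(X)$, the space $H^m_{\rm van}(Z)$ is the vanishing cohomology of the pencil.

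The monodromy acts irreducibly on this space [Vo03, Theorem 3.27]. The proof, which uses the Picard–Lefschetz formula and the conjugacy of the vanishing cycles, applies equally with complex coefficients.

Suppose $h^{p,m-p}_{\rm van}(Z)=0$ for some $p$ with $p_0<p<m-p_0$. Then the Hodge bundles of the vanishing cohomology satisfy $F^{p+1}=F^p$. By Griffiths transversality, $F^{p+1}$ is flat. It is non-zero and proper, because the Hodge numbers at both ends of the range are non-zero. This contradicts irreducibility. ∎
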